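\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\BMA}{\mathbb{A}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\eps}{\varepsilon}

\title{Minimum disconnecting sets in association schemes\\ and coherent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kodalen and Martin showed that deleting the neighborhood of a vertex from a connected graph in a symmetric association scheme leaves at most one non-singleton component. Li and Zhang recently proved Brouwer's conjecture that no smaller set disconnects the graph. We determine all disconnecting sets of minimum size. They are the neighborhoods of vertices, unless the graph is obtained from a polygon or from the cuboctahedron by replacing vertices with cocliques; both kinds of exception occur. The theorem holds in every coherent configuration, with no assumption of commutativity or homogeneity. We also determine the minimum edge cuts of a basis graph of an association scheme, and we extend the Mader--Watkins bound $\frac23(k+1)$ from vertex-transitive graphs to arbitrary unions of relations in an association scheme.
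\end{abstract}

\section{Introduction}

One can disconnect a non-complete graph of valency $k$ by deleting the $k$ neighbors of a vertex. Sometimes other sets of $k$ vertices do the job. In a polygon, we may delete two vertices at distance three or more. For a less obvious example, take the twelve vectors in $\{0,\pm1\}^3$ with exactly one zero entry and join two of them when their inner product is $1$. This graph of valency four is the \emph{cuboctahedron}, the line graph of the 3-cube. The four vectors with last entry zero correspond to four parallel edges of the cube, and their deletion leaves two disjoint 4-cycles. Both examples survive if each vertex is replaced by a coclique of size $m$ and each edge by $K_{m,m}$. All of these graphs are relations in symmetric association schemes. We will see that association schemes contain no further examples.

Brouwer and Mesner \cite{BM} proved in 1985 that, in a connected strongly regular graph of valency $k$, every disconnecting set of size at most $k$ is the neighborhood of a vertex. Brouwer and Koolen \cite{BK} obtained the same conclusion for distance-regular graphs with $k\ge3$. Each of these theorems has two parts: the connectivity is $k$, and the minimum disconnecting sets are the obvious ones.

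For a connected relation in an arbitrary association scheme, the first part was conjectured by Brouwer \cite{Br}, following a conjecture of Godsil \cite{Go} on edge connectivity. Evdokimov and Ponomarenko \cite{EP} proved it for sufficiently closed schemes. Godsil's conjecture was settled by Sun, Yang and Xu \cite{SYX}, and Brouwer's conjecture has now been proved by Li and Zhang \cite{LZ}. Less was known about the second part. The main theorem of Chapter 6 of Kodalen's thesis \cite[Theorem 6.1]{Ko}, joint work with Martin \cite{KM}, describes the effect of deleting a neighborhood in a symmetric scheme: at most one non-singleton component remains. The same chapter classifies the disconnecting sets of size two, and those of size three when the diameter is two.

More is known in the presence of a group. Mader \cite{Ma} and Watkins \cite{Wa} showed that the connectivity of a connected edge-transitive graph is its minimum valency, and that a connected vertex-transitive graph of valency $k\geq 2$ has connectivity at least $\frac23(k+1)$. Meng \cite{Me} proved that the examples above are the only vertex- and edge-transitive graphs with a minimum disconnecting set which isolates no vertex. Zhang and Meng \cite{ZM} extended this to edge-transitive graphs in which distinct vertices have distinct neighborhoods.

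In this paper we settle the second part without any group. We work in a coherent configuration $(X,\cR)$ (see Section \ref{sec:cc}). An \emph{association scheme} is a homogeneous coherent configuration; it need not be symmetric or commutative. A \emph{basis graph} is a simple graph $\Gamma=\Gamma(X,R_1\cup R_1^T)$ with $R_1\in\cR$. Two distinct vertices are \emph{twins} if they have the same neighborhood, and the \emph{reduced graph} $\tG$ is obtained from $\Gamma$ by identifying twins. Our main results are as follows.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected basis graph of a coherent configuration, with minimum valency $\delta$. Let $T$ be a disconnecting set of $\Gamma$ with $|T|\le\delta$. Then $|T|=\delta$ and one of the following holds:
\begin{itemize}
\item[(i)] $T=\Gamma(a)$ for some vertex $a$, and $\Gamma\setminus T$ consists of $a$, the twins of $a$, and at most one further component;
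\item[(ii)] $\tG$ is a polygon, and $T$ is the union of two twin classes at distance at least three;
\item[(iii)] $\tG$ is the cuboctahedron, and $T$ is the union of four twin classes corresponding to four parallel edges of the 3-cube.
\end{itemize}
\end{thm}

For association schemes, the equality $|T|=\delta$ is the theorem of Li and Zhang, and our contribution is the classification. For symmetric schemes, the description of the components in (i) is the theorem of Kodalen and Martin. The non-homogeneous case includes the edge-transitive graphs which are not vertex-transitive, with or without twins, and the distance-biregular graphs.

\begin{cor}\label{cor:prim}
Let $\Gamma$ be a connected basis graph of valency $k\ge3$ in an association scheme. Suppose that $\Gamma$ has no twins and is not the cuboctahedron; this holds whenever the scheme is primitive. Then every disconnecting set of size at most $k$ is the neighborhood of a vertex.
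\end{cor}

The next corollary describes the extremal cuts in Godsil's conjecture. For distance-regular graphs it is due to Brouwer and Haemers \cite{BH}.

\begin{cor}\label{cor:edge}
Let $\Gamma$ be a connected basis graph of valency $k\ge3$ in an association scheme. If the deletion of at most $k$ edges disconnects $\Gamma$, then these are the $k$ edges on a single vertex.
\end{cor}

\begin{thm}\label{thm:union}
Let $\Gamma$ be a connected non-complete graph of valency $k$ whose edge set is a union of relations of an association scheme. Then $\Gamma$ has vertex connectivity at least $\frac23(k+1)$. If the scheme is primitive, the connectivity is $k$.
\end{thm}

Our starting point is the method of Li and Zhang, who turn one minimum disconnecting set into a family of others by averaging over the relations. Lemma \ref{lem:psd} and Section \ref{sec:base} are their inequality and their construction, extended to coherent configurations. The new work begins in Section \ref{sec:geo}, where we use this family to show that a short geodesic entering a minimum disconnecting set from one side must leave it on the other, provided that both sides contain an edge. In Section \ref{sec:proofs} we show that this forces $\tG$ to be a polygon or a line graph, and we identify the line graph by counting quadrangles. Theorem \ref{thm:union} is proved in Section \ref{sec:further}.

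\section{Coherent configurations}\label{sec:cc}

\begin{definition}[see \cite{Hi}]
Let $X$ be a finite set and let $\cR$ be a partition of $X\times X$ into non-empty relations. Then $(X,\cR)$ is a \emph{coherent configuration} if
\begin{itemize}
\item[(i)] the identity relation is a union of members of $\cR$;
\item[(ii)] $R\in\cR$ implies $R^T\in\cR$;
\item[(iii)] for $P,Q,R\in\cR$, the number of $z$ with $(x,z)\in P$ and $(z,y)\in Q$ is the same for all $(x,y)\in R$.
\end{itemize}
\end{definition}

Write $r(x,y)$ for the relation containing $(x,y)$, and put $R(x)=\{y\mid (x,y)\in R\}$. The relations in (i) partition $X$ into \emph{cells}; an association scheme is a coherent configuration with one cell. Each $R\in\cR$ is contained in $F\times F'$ for some cells $F$ and $F'$. We then say that $R$ \emph{starts in} $F$, and we have $|R(x)|=|R|/|F|$ for all $x\in F$. An association scheme is \emph{primitive} if no union of relations is an equivalence relation, apart from the identity and $X\times X$. The 01-matrices $M_R$ of the relations span a real algebra $\BMA$ which contains $I$ and is closed under transposition.

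For $S,S'\subseteq X$ and $R\in\cR$, define
\[
\pi_R(S,S')=\frac{|R\cap(S\times S')|}{|R|}.
\]
If $R$ starts in $F$, then $\pi_R(S,X)=|S\cap F|/|F|$.

\subsection{Geodesics and twins}

Let $\Gamma$ be a connected simple graph on $X$ whose edge set is a union of relations. We write $\Gamma(a)$ for the neighborhood of $a$ and $a^\perp=\{a\}\cup\Gamma(a)$. The adjacency matrix $M$ of $\Gamma$ lies in $\BMA$. So $r(x,y)$ determines the valencies of $x$ and $y$, the number of their common neighbors, and the distance between them. If the pairs in $R$ are at distance $\ell$, an \emph{$R$-geodesic} is a walk $x_0,\dots,x_\ell$ with $(x_0,x_\ell)\in R$.

\begin{lem}\label{lem:count}
Let the pairs in $R$ be at distance $\ell$ and let $0\le i<\ell$. All pairs in $R$ are joined by the same number of $R$-geodesics. For adjacent vertices $v$ and $v'$, the number of $R$-geodesics with $(x_i,x_{i+1})=(v,v')$ depends only on $r(v,v')$.
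\end{lem}

\begin{proof}
The first number is an entry of $M^\ell$ and the second is the $(v,v')$-entry of $M^iM_RM^{\ell-i-1}$. Both matrices lie in $\BMA$.
\end{proof}

Whether $x$ and $y$ are twins also depends only on $r(x,y)$. Hence vertices in the same cell have twin classes of the same size. Each twin class is a coclique, and two classes are joined by all possible edges or by none. So the distance between vertices in different classes is the distance between their classes in $\tG$. Note that $\tG$ has no twins.

\subsection{A quadratic inequality}

For association schemes, the following lemma is inequality (14) of \cite{LZ}. We give a proof based on the standard identity for the Casimir element of a matrix algebra.

\begin{lem}\label{lem:psd}
For all $A,B\subseteq X$,
\[
\sum_{R\in\cR}|R|\,\bigl(\pi_R(A,A)\,\pi_R(B,B)-\pi_R(A,B)\,\pi_R(B,A)\bigr)\ge0 .
\]
\end{lem}

\begin{proof}
The matrices $L_R=M_R/\sqrt{|R|}$ form an orthonormal basis of $\BMA$ with respect to $\langle Y,Y'\rangle=\operatorname{tr}(Y^TY')$. Transposition permutes them, so $K=\sum_R L_R\otimes L_R$ is symmetric. For $Y\in\BMA$ we have
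\[
(I\otimes Y)K=\sum_{R,Q}\langle L_Q,YL_R\rangle\,L_R\otimes L_Q
=\sum_{R,Q}\langle Y^TL_Q,L_R\rangle\,L_R\otimes L_Q=(Y^T\otimes I)K .
\]
Therefore $K^2=\sum_R(L_R\otimes I)(I\otimes L_R)K=(Z\otimes I)K$, where $Z=\sum_RL_RL_R^T$ is positive semidefinite. If $K\xi=\theta\xi$ with $\xi\neq0$ and $\theta\ne0$, this gives $(Z\otimes I)\xi=\theta\xi$, so $\theta>0$. Thus $K$ is positive semidefinite. Let $u$ and $v$ be the characteristic vectors of $A$ and $B$, and take $\xi=u\otimes v-v\otimes u$. The sum in the lemma is $\frac12\xi^TK\xi$.
\end{proof}

\section{Changing the basepoint}\label{sec:base}

In this section $\Gamma$ is any connected non-complete graph whose edge set is a union of relations. A \emph{separation} is a pair $(A,B)$ of disjoint non-empty vertex sets with no edge between them. Its \emph{separator} is $T=X\setminus(A\cup B)$. The separators are exactly the disconnecting sets, and the vertex connectivity $\kappa$ is the least size of a separator. Clearly $\kappa\le\delta$. A separation is \emph{minimum} if $|T|=\kappa$. In that case each $z\in T$ has a neighbor in every component of $\Gamma\setminus T$, since otherwise $T\setminus\{z\}$ would be disconnecting.

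Fix a minimum separation $(A,B)$. For a basepoint $y\in B$, lying in the cell $F$, define
\[
\rho=\frac{|A\cap F|}{|F|},\qquad f_y(w)=\pi_{r(y,w)}(A,A),\qquad g_y(w)=\pi_{r(y,w)}(A,B)\qquad(w\in X).
\]
These functions record how $A$ and $B$ look from a typical vertex of $A\cap F$, and place that picture around $y$. They take values in $[0,\rho]$, and $f_y(y)=\rho$. Summing over the relations which start in $F$, we find
\begin{equation}\label{eq:mass}
\sum_{w\in X}g_y(w)=\sum_R\frac{|R|}{|F|}\,\pi_R(A,B)=\rho\,|B| .
\end{equation}

\begin{lem}\label{lem:fg}
If $w'\in w^\perp$, then $f_y(w)+g_y(w')\le\rho$.
\end{lem}

\begin{proof}
For $w=w'$ this holds because $A$ and $B$ are disjoint. Otherwise put $P=r(y,w)$ and $Q=r(y,w')$. Choose uniformly at random a triple $(x,v,v')$ with $(x,v)\in P$, $(x,v')\in Q$ and $v$ adjacent to $v'$; the triple $(y,w,w')$ shows that there is one. By coherence, $(x,v)$ is uniform on $P$ and $(x,v')$ is uniform on $Q$. The events $\{x\in A,\ v\in A\}$ and $\{x\in A,\ v'\in B\}$ therefore have probabilities $f_y(w)$ and $g_y(w')$. They are disjoint, and both are contained in the event $\{x\in A\}$, which has probability $\rho$.
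\end{proof}

For $0\le s<\rho$, set
\[
A_s=A\cup\{w\in X\mid g_y(w)\ge\rho-s\},\qquad B_s=\{w\in B\mid f_y(w)>s\}.
\]
The basepoint $y$ will always be clear from the context.

\begin{prop}[cf.\ \cite{LZ}]\label{prop:levels}
For every $y\in B$ and every $s$ with $0\le s<\rho$, the pair $(A_s,B_s)$ is a minimum separation with $y\in B_s$.
\end{prop}

\begin{proof}
We have $y\in B_s$ and $A\subseteq A_s$. Let $w\in B_s$ and $w'\in A_s$. Either $w'\in A$ or $f_y(w)+g_y(w')>\rho$, and in both cases $w'\notin w^\perp$. So $(A_s,B_s)$ is a separation, and hence
\begin{equation}\label{eq:size}
|A_s|+|B_s|\le|A|+|B| .
\end{equation}
On the other hand, \eqref{eq:mass} gives
\[
\int_0^\rho\bigl(|A_s|+|B_s|\bigr)\,ds=\rho|A|+\sum_{w\notin A}g_y(w)+\sum_{w\in B}f_y(w)=\rho\,(|A|+|B|)+D(y),
\]
where $D(y)=\sum_{w\in B}f_y(w)-\sum_{w\in A}g_y(w)$. Thus $D(y)\le0$ for every $y\in B$. (If the cell of $y$ misses $A$, then $\rho=0$ and $D(y)=0$.) But $\sum_{y\in B}D(y)$ is the sum in Lemma \ref{lem:psd}. So $D(y)=0$ for every $y\in B$, and equality holds in \eqref{eq:size} for almost all $s$. The left side of \eqref{eq:size} is a right-continuous step function of $s$, so equality holds for all $s\in[0,\rho)$.
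\end{proof}

\section{Geodesics through a minimum disconnecting set}\label{sec:geo}

In this section and the next, $\Gamma=\Gamma(X,R_1\cup R_1^T)$ is a connected non-complete basis graph. Since every vertex is on an edge, there are two possibilities. Either $X$ is a single cell and $\Gamma$ is regular, or there are two cells and they form a bipartition of $\Gamma$.

Call a separation $(A,B)$ \emph{essential} if it is minimum and each of $A$ and $B$ contains an edge. Both sides then meet every cell. If $(A,B)$ is essential, so is $(B,A)$.

Let $T$ be a disconnecting set of size $\kappa$. Call a cell $F$ \emph{active} if some vertex of $F$ has a neighbor in $T$; at least one cell is active. Given an active cell $F$ and a union $S$ of components of $\Gamma\setminus T$, put
\[
\eps(S)=\pi_P(S,T)=\frac{|S\cap F|}{|F|}-\pi_P(S,S),
\]
where $P\in\{R_1,R_1^T\}$ starts in $F$. The second expression shows that the choice of $P$ is immaterial when both relations start in $F$. The function $\eps$ is additive over components. It is positive on each component, because every vertex of $T$ has a neighbor there.

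\subsection{Deleting a neighborhood}

\begin{lem}\label{lem:isolate}
Let $(A,B)$ be essential, let $F$ be an active cell and let $y\in B\cap F$. Put $\sigma=\rho-\eps(A)$. Then $0<\sigma<\rho$, the function $f_y$ takes the value $\sigma$ on $\Gamma(y)$, and the separator of $(A_\sigma,B_\sigma)$ is $\Gamma(y)$. In particular, $y$ has valency $\kappa$.
\end{lem}

\begin{proof}
For $w\in\Gamma(y)$ and $P=r(y,w)$ we have $f_y(w)=\pi_P(A,A)=\sigma$. This is positive because $A$ contains an edge, and less than $\rho$ because $\eps(A)>0$. No neighbor of $y$ lies in $B_\sigma$, and none lies in $A_\sigma$ since $y\in B_\sigma$. So the separator contains $\Gamma(y)$. By Proposition \ref{prop:levels}, it has size $\kappa\le|\Gamma(y)|$.
\end{proof}

\begin{cor}\label{cor:kappa}
We have $\kappa=\delta$. The separator of a minimum separation which is not essential is the neighborhood of a vertex.
\end{cor}

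\begin{proof}
If one side of a minimum separation contains no edge, then the separator contains $\Gamma(a)$ for each vertex $a$ on that side. Since $\kappa\le\delta$, it equals $\Gamma(a)$ and $\kappa=\delta$. If both sides contain an edge, then $\kappa=\delta$ by Lemma \ref{lem:isolate}.
\end{proof}

Given $T$ and an active cell $F$, we call a relation $R$ \emph{short} if it starts in $F$ and its pairs are at distance $\ell$, where either $\ell=2$, or $\ell=3$ and $T\cap F=\emptyset$. The second alternative arises only when there are two cells.

\begin{lem}\label{lem:short}
Let $(A,B)$ be a minimum separation with separator $T$, let $F$ be an active cell and let $R$ be short. Then
\[
\pi_R(A,B)\le\min\{\eps(A),\eps(B)\}.
\]
If $\pi_R(A,B)=\eps(A)$, then every $R$-geodesic with $x_0\in A$ and $x_1\in T$ ends in $B$.
\end{lem}

\begin{proof}
Choose an $R$-geodesic $x_0,\dots,x_\ell$ uniformly at random, and note that $x_0,x_2\in F$. By Lemma \ref{lem:count}, the pair $(x_0,x_\ell)$ is uniform on $R$. By the same lemma, each of the pairs $(x_0,x_1)$ and $(x_2,x_1)$ is uniform on its relation once that relation is specified. Hence
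\[
\Pr(x_0\in A,\ x_1\in T)=\eps(A),\qquad \Pr(x_2\in B,\ x_1\in T)=\eps(B).
\]
Suppose that $x_0\in A$ and $x_\ell\in B$. Then $x_2\in B$: this is trivial for $\ell=2$, while for $\ell=3$ the vertex $x_2$ lies outside $T$ and has a neighbor in $B$. It follows that $x_1\in T$. So the event $\{x_0\in A,\ x_\ell\in B\}$, of probability $\pi_R(A,B)$, is contained in both events above. Both claims follow.
\end{proof}

We can now prove the theorem of Kodalen and Martin in the generality we need.

\begin{prop}\label{prop:KM}
If $a$ has valency $\delta$, then $\Gamma\setminus\Gamma(a)$ consists of $a$, the twins of $a$, and at most one further component.
\end{prop}

\begin{proof}
Put $T=\Gamma(a)$, a disconnecting set of size $\kappa$. The cell $F$ of $a$ is active. An isolated vertex of $\Gamma\setminus T$ has at least $\delta$ neighbors, all in $T$, so it is $a$ or a twin of $a$. Suppose that two components $C$ and $C'$ both contain an edge. Put $B=C$ and $A=X\setminus(T\cup C)$, so that $(A,B)$ is essential.

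Choose $y_0\in C\cap F$. It has valency $|T|$ and a neighbor in $C$, so some $w\in T$ is not adjacent to $y_0$. Take a shortest path from $y_0$ to $w$ in the connected subgraph induced on $C\cup\{w\}$. If there is one cell, let $y$ be the vertex on this path two steps before $w$. If there are two cells, then $T\cap F=\emptyset$ and the path has odd length at least three; let $y$ be the vertex three steps before $w$. In either case $y\in B\cap F$, the vertices $y$ and $w$ are not adjacent, and $R=r(y,w)$ is short.

Apply Lemma \ref{lem:isolate} with basepoint $y$. Since $w$ lies in none of $\Gamma(y)$, $A$ and $B$, it lies in $A_\sigma\setminus A$. Thus $\pi_R(A,B)=g_y(w)\ge\rho-\sigma=\eps(A)$. As $A$ contains both $C'$ and $a$, Lemma \ref{lem:short} gives
\[
\eps(C')<\eps(A)\le\pi_R(A,B)\le\eps(C).
\]
Interchanging $C$ and $C'$ gives $\eps(C)<\eps(C')$, a contradiction.
\end{proof}

\subsection{Crossing and returning}

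We call an essential separation $(A,B)$ \emph{extremal} if $|B|$ is as small as possible among all essential separations.

\begin{lem}\label{lem:far}
Let $(A,B)$ be essential with separator $T$, let $F$ be an active cell and let $y\in B\cap F$. Suppose that $w\notin A\cup y^\perp$ and that $w$ is not a twin of $y$. Put $R=r(y,w)$.
\begin{itemize}
\item[(a)] We have $\pi_R(A,B)\ge\eps(A)$.
\item[(b)] If $(A,B)$ is extremal, $w\in B$, and $y$ has a neighbor in $B$, then $\pi_R(A,T)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem:isolate}, $y$ has valency $\delta$, and the sets $A_\sigma$ and $B_\sigma$ are complementary unions of components of $\Gamma\setminus\Gamma(y)$. The set $A_\sigma$ contains an edge. So by Proposition \ref{prop:KM}, $B_\sigma$ contains only $y$ and twins of $y$. Hence $w\in A_\sigma\setminus A$, which means that $g_y(w)\ge\rho-\sigma=\eps(A)$.

(b) For $0\le s<\sigma$, the set $B_s$ contains $y$ and the neighbors of $y$ in $B$. So $(A_s,B_s)$ is essential by Proposition \ref{prop:levels}, and extremality forces $B_s=B$. Thus $f_y(w)>s$ for all $s<\sigma$, that is, $\pi_R(A,A)\ge\sigma$. Together with (a), this gives
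\[
\pi_R(A,T)=\rho-\pi_R(A,A)-\pi_R(A,B)\le\rho-\sigma-\eps(A)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cross}
Let $(A,B)$ be essential with separator $T$. Let $x_0,\dots,x_\ell$ be a geodesic with $x_0\in A$ and $x_1\in T$ whose ends are not twins. Suppose that either $\ell=2$, or $\ell=3$ and $T$ misses the cell of $x_0$. Then $x_\ell\in B$.
\end{prop}

\begin{proof}
The cell $F$ of $x_0$ is active and $R=r(x_0,x_\ell)$ is short. Take an edge in $B$ and order its ends $y_0,y_1$ so that $r(y_0,y_1)=r(x_0,x_1)$. By Lemma \ref{lem:count}, it extends to an $R$-geodesic $y_0,\dots,y_\ell$. We have $y_{\ell-1}\in B$; for $\ell=3$ this is because $y_2\in F$ lies outside $T$. So $y_\ell\notin A$, and Lemma \ref{lem:far}(a) applied to $y_0$ and $y_\ell$ gives $\pi_R(A,B)\ge\eps(A)$. Now apply Lemma \ref{lem:short}.
\end{proof}

\begin{prop}\label{prop:return}
Let $(A,B)$ be extremal with separator $T$. Suppose that $B$ contains a geodesic $y_0,\dots,y_\ell$ of $\Gamma$, with $\ell\ge2$, whose ends are not twins and whose first vertex lies in an active cell. Let $x\in A$ and $z\in T$ satisfy $r(x,z)=r(y_{\ell-1},y_\ell)$. Then there is a geodesic $x_0,\dots,x_\ell$, whose ends are not twins, with
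\[
x_0\notin A,\qquad x_{\ell-1}=x,\qquad x_\ell=z .
\]
\end{prop}

\begin{proof}
Put $R=r(y_0,y_\ell)$. By Lemma \ref{lem:count}, some $R$-geodesic ends with $x,z$. By Lemma \ref{lem:far}(b), no pair in $R$ lies in $A\times T$, so this geodesic does not start in $A$.
\end{proof}

\section{Proofs of the main theorem and its corollaries}\label{sec:proofs}

\begin{lem}\label{lem:classes}
Let $(A,B)$ be essential with separator $T$. Then $A$ and $B$ induce connected subgraphs, and each of $A$, $B$ and $T$ is a union of twin classes.
\end{lem}

\begin{proof}
Let $C$ be a component of $A$ containing an edge, and suppose that $C'$ is another component of $A$. A vertex $z\in T$ has neighbors $x\in C$ and $x'\in C'$. By Proposition \ref{prop:cross}, $x$ and $x'$ are twins. This is impossible, since $x$ has a neighbor in $C$. So $A$ is connected, and likewise $B$.

A twin of a vertex in $T$ has neighbors in both $A$ and $B$, so it lies in $T$. A twin of a vertex in $A$ therefore lies outside $T$. It also has a neighbor in $A$, so it lies in $A$. The same holds for $B$.
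\end{proof}

In the next two subsections we work in the reduced graph $\tG$, keeping the names $A$, $B$ and $T$ for the images of these sets. A geodesic of $\tG$ lifts, with any choice of representatives, to a geodesic of $\Gamma$ whose ends are not twins. Conversely, every such geodesic of $\Gamma$ projects to a geodesic of $\tG$. So Propositions \ref{prop:cross} and \ref{prop:return} may be applied to geodesics of $\tG$.

\subsection{One cell}

Suppose that $(X,\cR)$ is an association scheme. All twin classes have the same size $m$, so $\tG$ is regular of valency $k=\delta/m$. The separator of an essential separation consists of $k$ vertices of $\tG$. Dividing the corresponding counts in $\Gamma$ by $m$, we also obtain constants $\lambda$ and $\nu$ such that, in $\tG$,
\begin{itemize}
\item any two adjacent vertices have exactly $\lambda$ common neighbors;
\item for each vertex $v$, exactly $\nu$ vertices outside $v^\perp$ have exactly two common neighbors with $v$.
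\end{itemize}

\begin{lem}\label{lem:line}
Let $(A,B)$ be essential with separator $T$, and put $q=\lambda+2$. Then $k=2q-2$. If $q\ge3$, then $\tG$ is the line graph of a connected triangle-free graph $\Delta$ of valency $q$, whose vertices are the $q$-cliques of $\tG$. In this case the vertex set of $\Delta$ splits into two parts $U$ and $W$ such that $A$ is the set of edges inside $U$, $B$ is the set of edges inside $W$, and $T$ is a matching consisting of all edges between $U$ and $W$.
\end{lem}

\begin{proof}
For $z\in T$, let $A_z$, $B_z$ and $T_z$ be the sets of neighbors of $z$ in $A$, $B$ and $T$. The first two are non-empty. By Proposition \ref{prop:cross}, each vertex of $A_z$ is adjacent to all other vertices of $A_z\cup T_z$. The same holds with $B$ in place of $A$. Therefore
\begin{equation}\label{eq:lambda}
\lambda=|A_z|+|T_z|-1=|B_z|+|T_z|-1\le k-2 .
\end{equation}

We claim that $T$ is a coclique. Suppose that $z'\in T_z$, and let $C$ be the component containing $z$ of the subgraph induced on $T$. By the previous paragraph, adjacent vertices of $T$ have the same neighbors outside $T$. So every vertex of $C$ has $A_z\cup B_z$ as its set of neighbors outside $T$. Since $\lambda\le k-2$, the vertex $z'$ has a neighbor outside $z^\perp$, and this neighbor must lie in $C$. Thus $|C|\ge|T_z|+2$. If $|A_z|\ge2$, then two vertices of $A_z$ are adjacent and have at least $|A_z|-2+|C|\ge\lambda+1$ common neighbors, which is impossible. If $|A_z|=1$, then $|B_z|=1$ and $|C|\ge k$. The vertex of $A_z$ then has no neighbor in $A$, contrary to Lemma \ref{lem:classes}. This proves the claim.

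Now \eqref{eq:lambda} gives $|A_z|=|B_z|=q-1$. So $k=2q-2$, and $A_z\cup\{z\}$ and $B_z\cup\{z\}$ are $q$-cliques. Assume $q\ge3$, and let $v$ be any vertex lying in a $q$-clique $Q$. The neighborhood of $v$ induces a regular graph of valency $q-2$ on $2q-2$ vertices. The clique $Q\setminus\{v\}$ is a component of this graph, so the other $q-1$ vertices form a clique as well. In particular, every neighbor of $v$ lies in a $q$-clique. Since $\tG$ is connected, every neighborhood induces two disjoint copies of $K_{q-1}$.

Regard each vertex of $\tG$ as an edge joining the two $q$-cliques which contain it. This defines a connected simple graph $\Delta$ of valency $q$ with line graph $\tG$. A triangle in $\Delta$ would give an edge between the two cliques in some neighborhood, so there is none. The coclique $T$ is a matching of $\Delta$. Each vertex of $\Delta$ is thus on at least $q-1$ edges outside $T$, and these lie all in $A$ or all in $B$. Place the vertex in $U$ or in $W$ accordingly. Each $z\in T$ joins $A_z\cup\{z\}\in U$ to $B_z\cup\{z\}\in W$.
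\end{proof}

\begin{lem}\label{lem:cube}
If there is one cell and $\Gamma$ has an essential separation, then $\tG$ is a polygon or the cuboctahedron.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:line} to an extremal separation $(A,B)$. If $q=2$, then $k=2$ and $\tG$ is a polygon. Assume $q\ge3$.

Let $x\in A$ be adjacent in $\tG$ to $z\in T$. We claim that $x$ has a second neighbor in $T$. Choose adjacent $y_1,y_2\in B$ and representatives in $X$ of all four vertices, ordering $y_1$ and $y_2$ so that $r(y_1,y_2)=r(x,z)$. In $\Delta$, the edges $y_1$ and $y_2$ share one end. The other end of $y_1$ is on a further edge $y_0\in B$, because $q-1\ge2$. As $\Delta$ is triangle-free, $y_0,y_1,y_2$ is a geodesic of $\tG$. Proposition \ref{prop:return} now gives a neighbor $x_0\ne z$ of $x$ with $x_0\notin A$. So $x_0\in T$, as claimed.

In terms of $\Delta$, the claim says that if the matching $T$ covers one end of an edge inside $U$, then it covers the other. The subgraph induced on $U$ is connected by Lemma \ref{lem:classes}, so $T$ covers all of $U$. This subgraph is therefore triangle-free of valency $q-1$ on $|T|=2q-2$ vertices. The neighborhoods in $U$ of two adjacent vertices are disjoint cocliques which cover $U$, so the subgraph is $K_{q-1,q-1}$.

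Two disjoint edges of the triangle-free graph $\Delta$ have exactly two common neighbors in $\tG$ if and only if they are opposite sides of a quadrangle, which is then unique. So every edge of $\Delta$ lies in exactly $\nu$ quadrangles. An edge inside $U$ lies in at least $(q-2)^2$ of them. A quadrangle through $z\in T$ has its opposite side in $T$ and is determined by its side inside $U$, so $z$ lies in at most $q-1$ of them. Hence $(q-2)^2\le q-1$, which forces $q=3$.

Now $U$ induces a 4-cycle $u_1u_2u_3u_4$, and $T$ consists of four edges $u_iw_i$. Reading indices modulo four, let $\eta_i=1$ if $w_i$ is adjacent to $w_{i+1}$ and $\eta_i=0$ otherwise. Counting the quadrangles through $u_iu_{i+1}$ and through $u_iw_i$ gives
\[
1+\eta_i=\nu=\eta_{i-1}+\eta_i .
\]
So every $\eta_i$ equals $1$. Since $\Delta$ is connected and cubic, it is the 3-cube.
\end{proof}

\subsection{Two cells}

\begin{lem}\label{lem:two}
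If there are two cells and $\Gamma$ has an essential separation, then $\tG$ is a polygon.
\end{lem}

\begin{proof}
Here $\tG$ is bipartite and its valency is constant on the image of each cell. Let $(A,B)$ be extremal with separator $T$. A vertex $z\in T$ has a neighbor $x\in A$, and by Proposition \ref{prop:cross} all its other neighbors lie in $B$. The same holds with $A$ and $B$ interchanged, so $z$ has valency two. If $T$ meets both cells, we are done.

Suppose then that $T$ misses the cell $F$, which is therefore active. All vertices outside $F$ have valency two. Since $\tG$ has no twins, it has no quadrangles, and so every path of length three is a geodesic. Let $q$ be the valency of the vertices in $F$. Some vertex of $A\cap F$ has neighbors in both $A$ and $T$, so $q\ge2$. Assume $q\ge3$.

A vertex $v\in B\cap F$ has at most one neighbor in $T$. Indeed, suppose that it has two, $z$ and $z'$, and let $x$ be the neighbor of $z$ in $A$. Then the geodesic $x,z,v,z'$ contradicts Proposition \ref{prop:cross}. A vertex of $B\setminus F$ has no neighbor in $T$. So every vertex of $B$ has at least two neighbors in $B$, and $B$ contains a geodesic $y_0,y_1,y_2,y_3$ with $y_0\in F$.

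Take adjacent vertices $x\in A$ and $z\in T$. Only one of $R_1$ and $R_1^T$ starts in $F$, so $r(x,z)=r(y_2,y_3)$ for any representatives. Proposition \ref{prop:return} gives a geodesic $x_0,x_1,x,z$ with $x_0\notin A$. Since $x_0\in F$, we have $x_0\in B$ and hence $x_1\in T$. Proposition \ref{prop:cross}, applied to $(B,A)$, now gives $z\in A$, a contradiction. So $q=2$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Gamma$ has a disconnecting set, it is not complete. By Corollary \ref{cor:kappa}, $|T|=\delta$ and $T$ is the separator of a minimum separation $(A,B)$. If this separation is not essential, then (i) holds by Corollary \ref{cor:kappa} and Proposition \ref{prop:KM}.

Suppose that $(A,B)$ is essential. By Lemmas \ref{lem:cube} and \ref{lem:two}, either $\tG$ is a polygon, or there is one cell and $\tG$ is the cuboctahedron. In a polygon, Lemma \ref{lem:classes} shows that $A$ and $B$ are paths with at least two vertices each. Every vertex of $T$ is adjacent to both paths, so (ii) holds. In the cuboctahedron, Lemma \ref{lem:line} shows that $T$ is a matching of four edges which joins the two parts $U$ and $W$ of the 3-cube. Each part then has four vertices and induces a subgraph of valency two. So $U$ and $W$ are opposite faces, and (iii) holds.
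\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prim}]
Without twins we have $\Gamma=\tG$, and the hypotheses exclude cases (ii) and (iii). Both the partition into twin classes and the partition of the cuboctahedron into pairs at distance three are given by unions of relations. So a primitive scheme satisfies the hypotheses.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
Suppose that at most $k$ edges join $S$ to $X\setminus S$, where both sets have at least two vertices. We derive a contradiction. Let $\lambda$ now denote the number of triangles on an edge of $\Gamma$.

If $|S|\le k$, then $|S|(k+1-|S|)\le k$. This forces $S$ to be a $k$-clique in which each vertex has one outside neighbor. So $\lambda\ge k-2$, and an outside vertex with a neighbor in $S$ has at least $k-1$ of them. As $2(k-1)>k$, there is only one such vertex. Then $\Gamma=K_{k+1}$ and $|X\setminus S|=1$, which is not the case. Hence $|S|>k$, and likewise $|X\setminus S|>k$.

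The ends in $S$ of the edges of the cut therefore form a disconnecting set $T$, and so do the ends outside $S$. By Theorem \ref{thm:main}, both sets have size $k$, so the cut is a matching. In particular $\lambda=0$. Let $xy$ be an edge of the cut with $x\in S$. A twin of $x$ would be adjacent to $y$ and to $k-1\ge2$ vertices of $S$; it could lie on neither side of the matching. All twin classes have the same size, so $\Gamma$ has no twins.

This excludes cases (ii) and (iii) of Theorem \ref{thm:main}. So $T=\Gamma(a)$ for some vertex $a$, necessarily in $S$, and $\Gamma\setminus T$ has just one component other than $\{a\}$. That component is $X\setminus S$, so $S=a^\perp$. Since $\lambda=0$, each vertex of $T$ then has valency two, a contradiction.
\end{proof}

\section{Further results on connectivity}\label{sec:further}

Mader and Watkins obtained their bound by showing that the smallest pieces cut off by minimum disconnecting sets are blocks of imprimitivity. Proposition \ref{prop:levels} yields the same structure in any association scheme.

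\begin{prop}\label{prop:block}
Let $\Gamma$ be as in Theorem \ref{thm:union}. Among all minimum separations, choose $(A,B)$ with $|B|$ least, and let $T$ be its separator. Then $B$ is a class of an equivalence relation which is a union of relations of the scheme, and $T$ is a union of at least two classes.
\end{prop}

\begin{proof}
Let $y\in B$. By Proposition \ref{prop:levels} and the choice of $B$, we have $B_s=B$, and hence $A_s=A$, for all $s\in[0,\rho)$. So $g_y$ vanishes outside $A$. In other words, if a relation $R$ meets $A\times B$, then $R(y)\subseteq A$.

Let $N$ be the union of all relations meeting $A\times B$. It contains no loop and no edge of $\Gamma$. We have just seen that each of these relations also meets $B\times A$, so $N$ is symmetric. It follows that $N(y)=A$ for every $y\in B$.

Declare $v$ and $v'$ equivalent when $N(v)=N(v')$. This depends only on $|N(v)\cap N(v')|$, so the equivalence is a union of relations. If $N(v)=A$, then $v$ is not in $A$ and has no neighbor in $A$, so $v\in B$. Thus $B$ is a class, and all classes have size $|B|$. Since $N$ is symmetric, each set $N(v)$ is a union of classes. In particular $A$ is, and so $T$ is a union of $h$ classes for some $h$.

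For every $v$, the set $X\setminus N(v)$ consists of $h+1$ classes and contains $v^\perp$. For $v\in T$, the set $v^\perp$ meets each of $A$, $B$ and $T$. Hence $h+1\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
In the notation of Proposition \ref{prop:block} we have $|B|\le\kappa/2$. For $y\in B$ we have $y^\perp\subseteq B\cup T$, so $k+1\le|B|+\kappa\le\frac32\kappa$. If the scheme is primitive, then $|B|=1$ and so $\kappa=k$.
\end{proof}

We finish by noting that both theorems are sharp.

\begin{example}
Replace each vertex of a polygon or of the cuboctahedron by a coclique of size $m$. The automorphism group of the resulting graph is edge-transitive, and any two vertices are interchanged by some automorphism. So its orbitals form a symmetric association scheme with this graph as a basis graph. Thus cases (ii) and (iii) of Theorem \ref{thm:main} occur for every $m$, the former for every polygon with at least six vertices. If we instead replace each vertex of such a polygon by a clique of size $m$, we obtain a union of relations with $k=3m-1$ and $\kappa=2m=\frac23(k+1)$.
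\end{example}

\begin{example}
For $n\ge6$ and $m\ge3$, the tensor product of the $n$-gon with $K_m$ is a connected basis graph in the product of the two symmetric schemes. It has valency $k=2m-2$ and no twins. Deleting the vertices which lie over two points of the $n$-gon at distance three leaves two non-singleton components, and only $k+2$ vertices have been deleted. So the bound $k$ in Corollary \ref{cor:prim} cannot be raised to $k+2$, however large the valency, even if we ask only that the disconnecting set contain a neighborhood.
\end{example}

\begin{remark}
Proposition \ref{prop:levels} relies on the symmetry between the two sides of a separation. Our results concern the undirected graph of $R_1\cup R_1^T$, and we make no claim about the strong connectivity of a non-symmetric relation regarded as a digraph.
\end{remark}

\end{document}
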